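# A short proof of Solel's theorem on isometries of Hilbert C\*-modules, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solel proved that a surjective linear isometry between full off-diagonal corners of von Neumann algebras extends to the direct sum of a \*-isomorphism and a \*-antiisomorphism. We give a short, self-contained proof. It uses no type decomposition, no comparison of projections, and no earlier theorem on isometries. We also show that the version stated by Solel for linking C\*-algebras is false as printed. We prove that it always holds in the biduals, and we determine exactly when it holds as printed.

## 1. Introduction

All spaces are complex, and $p^\perp=1-p$. We use the numbering of the arXiv version of [So]. Most of that paper is devoted to the following theorem.

**Theorem A** ([So, Theorem 2.1]). *Let $M,N$ be von Neumann algebras, and let $p\in M$, $q\in N$ be projections such that $p,p^\perp,q,q^\perp$ have central support $1$. Let $T:pMp^\perp\to qNq^\perp$ be a surjective linear isometry. Then there are central projections $e\in M$ and $f\in N$, a \*-isomorphism $\Psi:eM\to fN$, and a \*-antiisomorphism $\Phi:e^\perp M\to f^\perp N$ such that*
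$$
Tx=\Psi(ex)+\Phi(e^\perp x)\quad(x\in pMp^\perp),\qquad \Psi(ep)=fq,\qquad \Phi(e^\perp p)=f^\perp q^\perp .
$$

This covers full selfdual modules over von Neumann algebras. For a full Hilbert C\*-module $X$ over a C\*-algebra $A$, consider the linking algebra
$$
\mathcal L(X)=\begin{pmatrix}\mathbb K(X)&X\\ X^*&A\end{pmatrix}.
$$
In it, $x^*y=\langle x,y\rangle$, and $xy^*$ is the operator $z\mapsto x\langle y,z\rangle$. Let $Y$ be a full Hilbert C\*-module over $B$, and let $T:X\to Y$ be a surjective linear isometry. The main result announced in [So], Theorem 3.2, is deduced there from Theorem A. It asserts:

> **(S)** $T$ extends to a surjective linear isometry $\Lambda_0:\mathcal L(X)\to\mathcal L(Y)$ mapping $\mathbb K(X)\oplus A$ onto $\mathbb K(Y)\oplus B$. There is a central projection $f\in\mathcal L(Y)^{**}$ such that $f\Lambda_0$ is a \*-homomorphism and $f^\perp\Lambda_0$ is a \*-antihomomorphism.

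**Statement (S) is false in general.** In Section 4 we give a $T$ that has no surjective isometric extension to the linking algebras at all. The correct statement is as follows.

**Theorem B.** *Let $T:X\to Y$ be a surjective linear isometry between full Hilbert C\*-modules over $A$ and $B$.*

**(a)** *There is a central projection $f\in\mathcal L(Y)^{**}$ such that*
$$
T(xy^*z)=f\,Tx\,(Ty)^*\,Tz+f^\perp\,Tz\,(Ty)^*\,Tx\qquad(x,y,z\in X).\tag{1}
$$

**(b)** *For every such $f$, the map $T$ extends to a surjective linear isometry $\Lambda:\mathcal L(X)^{**}\to\mathcal L(Y)^{**}$ such that $f\Lambda$ is a \*-homomorphism and $f^\perp\Lambda$ is a \*-antihomomorphism. It maps $(\mathbb K(X)\oplus A)^{**}$ onto $(\mathbb K(Y)\oplus B)^{**}$. With $e=\Lambda^{-1}(f)$, it maps $e\mathcal L(X)\oplus e^\perp\mathcal L(X)$ onto $f\mathcal L(Y)\oplus f^\perp\mathcal L(Y)$.*

**(c)** *Statement* (S) *holds if and only if $f$ in* (a) *can be chosen with $fY\subseteq Y$. This is the case if $B$ is prime or has no characters.*

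### Previous results

Theorem A extends Kadison's description of isometries of operator algebras [Kad]. Solel's proof passes through twenty-two intermediate statements (2.2–2.23). It treats types I, II and III separately to construct families of partial isometries, and then builds the extension entry by entry. It invokes:

- Kadison's theorem;
- the Harris–Kaup theorem that isometries preserve the Jordan triple product [Har, Kau];
- automatic weak\* continuity of isometries;
- the theorem of Lance and Muhly–Solel on isometric module maps.

The closest later work I know is by Bunce and Timoney [BT, §5]. Under additional hypotheses, they decompose triple homomorphisms on ternary rings of operators, including non-surjective ones. They use universal enveloping objects and the Horn–Neher structure theory.

### What is new

The first contribution is the proof of Theorem A in Section 2. We obtain formula (1) by a direct computation in the corner, *before* constructing any map between algebras. Reversing the multiplication of $f^\perp N$ then makes $T$ preserve $xy^*z$, and such a map is easy to extend. There is no case analysis, and none of the results listed above is assumed. The tools are polar decomposition, the spectral theorem and the bicommutant theorem.

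The second contribution is the counterexample to (S), together with the criterion in Theorem B(c). I know of no earlier record of either.

The ingredients have the following sources.

- Lemma 1 is the Harris–Kaup theorem for corners. We prove it by the geometric method of [DFR, FMP], using the Akemann–Weaver description of partial isometries [AW].
- Lemma 2 is the main step. It adapts to corners the ring-theoretic method of Herstein [He], Smiley [Sm] and especially Brešar [Br], who treated maps of rings preserving $aba$. The two cancellation arguments in its proof are Brešar's.
- Lemma 3 is the von Neumann algebra form of a standard extension principle; see [Ham].

All three lemmas are proved in full.

## 2. Proof of Theorem A

In Lemmas 1 and 2, $X=p_1Mp_2$ and $Y=q_1Nq_2$ for arbitrary projections $p_i\in M$ and $q_i\in N$, and $T:X\to Y$ is a surjective linear isometry. Let $N$ act on the Hilbert space $H$, and write $\hat x=Tx$.

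**Lemma 1.** *For all $x,y,z\in X$,*
$$
T(xy^*x)=\hat x\hat y^*\hat x,\qquad T(xy^*z+zy^*x)=\hat x\hat y^*\hat z+\hat z\hat y^*\hat x.\tag{2}
$$

*Proof.* Call $u$ and $y$ *orthogonal* if $u^*y=0=yu^*$. In that case $\|u\pm y\|=\max(\|u\|,\|y\|)$.

Conversely, suppose that $u$ is a partial isometry and $\|u\pm y\|\le1$ for both signs. Averaging the inequalities $(u\pm y)^*(u\pm y)\le1$ gives $y^*y\le1-u^*u$, so $yu^*=0$. Likewise $u^*y=0$. In particular, partial isometries $u,v$ are orthogonal exactly when $\|u\pm v\|\le1$.

Next, a contraction $x\in X$ is a partial isometry exactly when
$$
\|x\pm y\|\le1\ \Longrightarrow\ \bigl\|x+y/\|y\|\bigr\|\le1\qquad(0\ne y\in X).
$$
Necessity follows from the preceding paragraphs. If $x=u|x|$ is not a partial isometry, take $y=u\,g(|x|)$ with $g(t)=t-t^2$. Then $\|x\pm y\|\le1$, and $\|y\|=g(t_0)$ for some $t_0\in(0,1)$ in the spectrum of $|x|$. Hence $\|x+y/\|y\|\|\ge t_0+1>1$.

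Both criteria involve only the normed space $X$. So $T$ maps orthogonal partial isometries to orthogonal partial isometries. Therefore
$$
T(xx^*x)=\hat x\hat x^*\hat x
$$
whenever $x$ is a finite linear combination of mutually orthogonal partial isometries in $X$. Such elements are norm dense in $X$, by polar decomposition and the spectral theorem, so the identity holds for all $x$.

Replace $x$ by $x+\lambda y$ and compare the coefficients of $\bar\lambda$. This gives the first identity in (2). Replacing $x$ by $x+z$ in it gives the second. ∎

**Lemma 2.** *There is a central projection $f\in N$ for which* (1) *holds.*

*Proof.* Define
$$
D(x,y,z)=T(xy^*z)-\hat x\hat y^*\hat z,\qquad E(x,y,z)=T(xy^*z)-\hat z\hat y^*\hat x .
$$
We need a central projection $f$ with $fD=0$ and $f^\perp E=0$ identically.

*Step 1: two pairs with the same sum and the same product.* Fix $x,y,z,w\in X$, and put
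$$
a=T(xy^*z),\quad b=T(zy^*x),\quad c=\hat x\hat y^*\hat z,\quad d=\hat z\hat y^*\hat x .
$$
Consider the commutative bilinear product $s\circ t=s\hat w^*t+t\hat w^*s$ on $Y$. By (2), $a+b=c+d$. Moreover,
$$
(xy^*z)\,w^*\,(zy^*x)=x\bigl(y(zw^*z)^*y\bigr)^*x .
$$
By three uses of the first identity in (2), $T$ maps this element to $c\hat w^*d$. Interchange $x$ and $z$, add, and use the second identity in (2). The result is $a\circ b=c\circ d$. Consequently
$$
(a-c)\circ(a-d)=a\circ a-a\circ(a+b)+a\circ b=0 .
$$

Write $D=a-c$ and $E=a-d$. For $s,t\in Y$ and $n\in N$ we have $snt=s(q_2nq_1)t$. Since $T$ is onto, $q_2nq_1=\hat w^*$ for some $w\in X$. Thus we have shown that
$$
DnE=-EnD\qquad(n\in N).\tag{3}
$$

*Step 2: both sides of* (3) *vanish.* Let $s=DnE$ and $m\in N$. Using (3) three times,
$$
sms=Dn(EmD)nE=-D(nDm)E\,nE=(EnD)\,m\,(DnE)=-sms .
$$
Taking $m=s^*$ gives $ss^*s=0$, so $s=0$. Hence
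$$
D(x,y,z)\,N\,E(x,y,z)=0\qquad(x,y,z\in X).\tag{4}
$$

*Step 3: separating the variables.* Suppose that $F,G:X\to N$ are additive and $F(x)NG(x)=0$ for all $x$. We claim that $F(x)NG(x_1)=0$ for all $x,x_1$. Indeed, expanding $F(x+x_1)nG(x+x_1)=0$ shows that $s=F(x)nG(x_1)$ equals $-F(x_1)nG(x)$. So $ss^*s\in F(x)NG(x)=0$, and $s=0$.

Applying this to each of the three variables of (4) in turn gives
$$
D(x,y,z)\,N\,E(x_1,y_1,z_1)=0\qquad\text{for all }x,y,z,x_1,y_1,z_1\in X.\tag{5}
$$

Let $f$ be the projection onto the closed span of $N\,E(X,X,X)\,H$. This subspace is invariant under $N$ and $N'$, so $f$ is a central projection of $N$. By construction $f^\perp E=0$, and by (5) $fD=Df=0$. ∎

From now on $X=pMp^\perp$ and $Y=qNq^\perp$ are as in Theorem A.

**Lemma 3.** *If $T(xy^*z)=\hat x\hat y^*\hat z$ for all $x,y,z\in X$, then $T$ extends to a \*-isomorphism $\Lambda:M\to N$ with $\Lambda(p)=q$.*

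*Proof.* Since $q^\perp$ and $q$ have central support $1$, the closed spans of $YH$ and $Y^*H$ are $qH$ and $q^\perp H$. So an element of $qNq$ is determined by its left action on $Y$, and an element of $q^\perp Nq^\perp$ by its right action. The same holds for $M$ and $X$.

Let $u$ be a unitary of $pMp$. For all $x,y,z\in X$,
$$
\hat z\,T(ux)^*\,T(uy)=T(zx^*y)=\hat z\hat x^*\hat y ,
$$
and hence $T(ux)^*T(uy)=\hat x^*\hat y$. Thus $\hat x\xi\mapsto T(ux)\xi$, for $x\in X$ and $\xi\in H$, defines a unitary of $qH$. Extended by zero on $q^\perp H$, it commutes with $N'$, so it lies in $qNq$.

Unitaries span $pMp$. So for each $a\in pMp$ there is a unique $\alpha(a)\in qNq$ with $T(ax)=\alpha(a)\hat x$ for all $x$. By uniqueness, $\alpha$ is a unital homomorphism and $\alpha(xy^*)=\hat x\hat y^*$. It preserves unitaries, hence adjoints. The same construction for $T^{-1}$ gives its inverse.

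Applying this argument to $x^*\mapsto\hat x^*$ gives a \*-isomorphism $\beta:p^\perp Mp^\perp\to q^\perp Nq^\perp$. Altogether,
$$
T(ax)=\alpha(a)\hat x,\quad T(xb)=\hat x\beta(b),\quad \alpha(xy^*)=\hat x\hat y^*,\quad\beta(x^*y)=\hat x^*\hat y .
$$
These identities and their adjoints say that the \*-preserving linear bijection
$$
\Lambda\begin{pmatrix}a&x\\y^*&b\end{pmatrix}=\begin{pmatrix}\alpha(a)&\hat x\\ \hat y^*&\beta(b)\end{pmatrix}
$$
is multiplicative. ∎

**Proof of Theorem A.** Let $f$ be any central projection satisfying (1). One exists by Lemma 2. Keep the norm and involution of $N$, but give it the product
$$
m\bullet n=f\,mn+f^\perp nm .
$$
The result is the von Neumann algebra $\widetilde N=fN\oplus(f^\perp N)^{\mathrm{op}}$, which has the same centre as $N$.

Put $\tilde q=fq+f^\perp q^\perp$. Both $\tilde q$ and $\tilde q^\perp$ have central support $1$, and $\tilde q\bullet n\bullet\tilde q^\perp=qnq^\perp$. So $Y$ is the corner $\tilde q\bullet\widetilde N\bullet\tilde q^\perp$, and (1) reads
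$$
T(xy^*z)=\hat x\bullet\hat y^*\bullet\hat z .
$$
By Lemma 3, $T$ extends to a \*-isomorphism $\Lambda:M\to\widetilde N$ with $\Lambda(p)=\tilde q$. Take $e=\Lambda^{-1}(f)$, $\Psi=\Lambda|_{eM}$ and $\Phi=\Lambda|_{e^\perp M}$. ∎

## 3. Proof of Theorem B

Let $M=\mathcal L(X)^{**}$ and $N=\mathcal L(Y)^{**}$. Let $p\in M$ and $q\in N$ be the multipliers $\operatorname{diag}(1,0)$. Since $X=p\mathcal L(X)p^\perp$, its bidual is its weak\* closure $pMp^\perp$.

By fullness, $X$ generates $\mathcal L(X)$ as a C\*-algebra. A central projection that annihilates $p$ or $p^\perp$ annihilates $X$, and is therefore zero. The same holds for $Y$. So $T^{**}:pMp^\perp\to qNq^\perp$ satisfies the hypotheses of Theorem A.

**(a)** Apply Lemma 2 to $T^{**}$.

**(b)** By separate weak\* continuity, (1) passes from $T$ to $T^{**}$. The proof of Theorem A gives a \*-isomorphism $\Lambda:M\to\widetilde N$ extending $T^{**}$. As a map into $N$ it is a surjective isometry, $f\Lambda$ is a \*-homomorphism, and $f^\perp\Lambda$ is a \*-antihomomorphism.

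The map $\Lambda$ carries the commutant of $p$ in $M$ onto the commutant of $\tilde q$ in $\widetilde N$, which is the commutant of $q$ in $N$. These algebras are $(\mathbb K(X)\oplus A)^{**}$ and $(\mathbb K(Y)\oplus B)^{**}$.

Finally, $\Lambda(e\mathcal L(X))=f\Lambda(\mathcal L(X))$ is the C\*-algebra generated by $fY$, namely $f\mathcal L(Y)$. The same argument applies to $e^\perp$ and $f^\perp$.

**(c)** Suppose that $fY\subseteq Y$. Then $eX=\Lambda^{-1}(fY)\subseteq X$. Since $X$ and $Y$ generate the linking algebras, $e\mathcal L(X)\subseteq\mathcal L(X)$ and $f\mathcal L(Y)\subseteq\mathcal L(Y)$. By (b), $\Lambda$ maps $\mathcal L(X)$ onto $\mathcal L(Y)$, and its restriction satisfies (S).

Conversely, let $\Lambda_0$ and $f$ be as in (S). Then (1) holds, and
$$
\Lambda_0(xy^*)=f\hat x\hat y^*+f^\perp\hat y^*\hat x .\tag{6}
$$
As $\hat x\hat z=0$, we get
$$
f\hat x\hat y^*\hat z=\Lambda_0(xy^*)\hat z\in\mathcal L(Y)\cap qNq^\perp=Y .
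$$
The span of $YY^*Y$ is dense in $Y$, so $fY\subseteq Y$.

For the last assertion, take $f$ as in (a). Let $I$ and $J$ be the closed ideals of $\mathcal L(Y)$ generated by $D(X,X,X)$ and $E(X,X,X)$ respectively. Then $fI=0=f^\perp J$, and so $IJ=0$.

If $B$ is prime, then $I\cap B=0$ or $J\cap B=0$. These ideals contain all values of $D^*D$ and of $E^*E$ respectively. Hence $D\equiv0$ or $E\equiv0$, and (1) holds with $1$ or $0$ in place of $f$.

Suppose instead that $B$ has no characters. Modulo $I+J$ we have $rs^*t\equiv ts^*r$ for all $r,s,t\in Y$. Hence, for $r,s,t,w\in Y$,
$$
(s^*t)(r^*w)\equiv s^*wr^*t=(rw^*s)^*t\equiv(sw^*r)^*t=(r^*w)(s^*t).
$$
So the image of $B$ in $\mathcal L(Y)/(I+J)$ is commutative, and therefore zero. Then the image of $Y$ is zero too. Writing $y\in Y$ as $i+j$ with $i\in I$ and $j\in J$, we obtain $fy=j\in\mathcal L(Y)\cap qNq^\perp=Y$. ∎

## 4. A counterexample to (S)

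The example is modelled on the known Jordan maps that are not sums of a homomorphism and an antihomomorphism, such as Kaplansky's example in [BM].

Let $A$ be the unital C\*-algebra of all sequences $x=(x_n)$ in $M_2$ that converge to a scalar matrix. Let $X=Y=A$ with $\langle x,y\rangle=x^*y$. Define a surjective linear isometry $T:X\to Y$ by
$$
(Tx)_n=\begin{cases}x_n,&n\text{ even},\\ x_n^{\mathsf t},&n\text{ odd},\end{cases}
$$
where $\mathsf t$ denotes the transpose.

**Proposition C.** *No surjective linear isometry $\mathcal L(X)\to\mathcal L(Y)$ extends $T$.*

*Proof.* The linking algebra $C=M_2(A)$ consists of the sequences in $M_2\otimes M_2$ that converge to an element of $M_2\otimes1$. The module $X$ sits in it as $e_{12}\otimes A$.

Suppose that $\Gamma:C\to C$ is a surjective linear isometry extending $T$. Apply Lemma 2 to $\Gamma^{**}$, with all four projections equal to $1$. This gives a central projection $f\in C^{**}$ satisfying (1) for $\Gamma$.

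The $n$th evaluation $\pi_n:C\to M_4$ is onto, so its normal extension sends $f$ to $1$ or $0$. Accordingly, $\Gamma_n=\pi_n\Gamma$ satisfies one of the following two identities on all of $C$:
$$
\Gamma_n(rs^*t)=\Gamma_n(r)\Gamma_n(s)^*\Gamma_n(t),\qquad
\Gamma_n(rs^*t)=\Gamma_n(t)\Gamma_n(s)^*\Gamma_n(r).
$$

Test these on $r=e_{12}\otimes x$, $s=e_{12}\otimes1$ and $t=e_{12}\otimes z$, where $x_nz_n\ne z_nx_n$. The second identity fails for even $n$, and the first fails for odd $n$. So the first holds for all even $n$, and the second holds for all odd $n$.

The pointwise limit $\Gamma_\infty=\lim_n\Gamma_n$ therefore satisfies both. It maps $C$ onto $M_2\otimes1$, because $\Gamma$ is onto. Hence $rs^*t=ts^*r$ for all $r,s,t\in M_2$. Taking $s=1$ shows that $M_2$ is commutative, a contradiction. ∎

The gap in [So] lies only in the passage from Theorem 2.1 to Theorem 3.2. That argument uses the formula $\Psi(xy^*)=Tx\,(Ty)^*$. The correct formula is $\Psi(exy^*)=f\,Tx\,(Ty)^*$, and this element need not lie in $\mathbb K(Y)$. In the example, formula (6) with $x=y=e_{12}\otimes1$ would produce a sequence alternating between $e_{11}\otimes1$ and $e_{22}\otimes1$, which does not converge.
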